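\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Lipschitz selections of metric projections]{Lipschitz selections of metric projections\\ onto $M$-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metric projection onto an $M$-ideal is Lipschitzian in the Hausdorff metric and has a continuous selection. We settle the question whether it has a Lipschitzian selection. For the compact operators on a separable Hilbert space the answer is positive: a nearest compact operator can be assigned to every bounded operator in a $13$-Lipschitzian way. The same holds for operators from $\ell_p$ to $\ell_q$, $1<p\le q<\infty$, and for every closed ideal with a countable approximate unit in a $C^*$-algebra. In general the answer is negative: we construct an $M$-ideal in a separable Banach space which is not even a Lipschitz retract.
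\end{abstract}

\maketitle

\section{Introduction}

A closed subspace $J$ of a Banach space $X$ is called an $M$-ideal if
\begin{equation*}
J\cap\bigcap_{i=1}^{n}B(x_i,r_i+\varepsilon)\neq\emptyset
\end{equation*}
whenever $\varepsilon>0$ and the closed balls $B(x_1,r_1),\dots,B(x_n,r_n)$ have a common point and each of them meets $J$. Equivalently, $J^\perp$ is an $\ell_1$-direct summand of $X^*$.

Every closed two-sided ideal of a $C^*$-algebra is an $M$-ideal, the basic case being the ideal $K(H)$ of compact operators in the algebra $L(H)$ of bounded operators on a Hilbert space. Other examples are $K(\ell_p,\ell_q)$ in $L(\ell_p,\ell_q)$ for $1<p\le q<\infty$, and any closed subspace of $c_0$ in its bidual.

The notion was introduced by E. Alfsen and E. Effros \cite{AlEf}, and the monograph \cite{HWW} contains a full account of the theory. One of its main applications is to best approximation. If $J$ is an $M$-ideal, then the set
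\begin{equation*}
P_J(x)=\{y\in J:\|x-y\|=\dist(x,J)\}
\end{equation*}
is nonempty for every $x\in X$. The set-valued mapping $P_J$ is called the metric projection onto $J$. In 1975, R. Holmes, B. Scranton and J. Ward \cite{HSW} showed that the Hausdorff distance between $P_J(x)$ and $P_J(y)$ is at most $2\|x-y\|$, and obtained a continuous homogeneous selection of $P_J$ from Michael's theorem (see also \cite[Section II.1]{HWW}). D. Yost \cite{Yo} proved that the selection can be made to commute with translations by elements of $J$.

Since $P_J$ is Lipschitzian, these results raise the problem whether \emph{the metric projection onto an $M$-ideal has a Lipschitzian selection}. To the best of our knowledge, it has remained unsolved both in general and for $K(H)$.

The answer is positive for $c_0$ in $\ell_\infty$, where the truncation of coordinates used by J. Lindenstrauss \cite{Li} is a $2$-Lipschitzian selection. The corresponding truncation of the spectrum gives a nearest compact operator (R. Holmes and B. Kripke \cite{HoKr}), but it is not Lipschitzian, see Example \ref{kato}. Lipschitzian retractions of $L(H)$ onto $K(H)$ can be obtained by smoothing the truncation, and we do not claim their existence as new. However, they only give points whose distance is comparable to the least one. Another construction of nearest compact operators, which works also on $\ell_p$, is due to S. Axler, I. D. Berg, N. Jewell and A. Shields \cite{ABJS}. It involves infinitely many choices depending on the operator. On the negative side, N. Kalton \cite{Ka} proved that the quotient mapping $\ell_\infty\to\ell_\infty/c_0$ has no Lipschitzian right inverse. Thus a Lipschitzian selection cannot in general commute with translations, but this leaves other selections possible.

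In Section 2 we solve the problem for $K(H)$, where $H$ is separable. Theorem \ref{main} gives a $13$-Lipschitzian selection of $P_J$ under a condition which holds for every closed ideal with a countable approximate unit in a $C^*$-algebra (Corollary \ref{cstar}) and for $K(\ell_p,\ell_q)$ (Corollary \ref{lp}). Our selection is an average of approximants of the type found in \cite{ABJS}. The main point is to make all the choices by a single max-min recursion, in which the Lipschitz constants do not accumulate.

In Section 3 we show that the general problem has a negative answer. Theorem \ref{counter} gives an $M$-ideal $J$ in a separable space $X$ such that there is no Lipschitzian retraction of $X$ onto $J$ at all.

Let us fix the notation. Throughout, $J$ is a closed subspace of a Banach space $X$ and
\begin{equation*}
d(x)=\dist(x,J),\quad x\in X.
\end{equation*}
This is a seminorm and $d(x)\le\|x\|$. The scalars may be real or complex in Section 2, and they are real in Section 3.

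\begin{definition}
A mapping $r:X\to J$ is a retraction if $r(y)=y$ for all $y\in J$, and $J$ is a Lipschitz retract of $X$ if there is a Lipschitzian retraction. A mapping $s:X\to J$ is a selection of $P_J$ if
\begin{equation*}
\|x-s(x)\|=d(x),\quad x\in X.
\end{equation*}
\end{definition}

Every selection is a retraction. In the other direction we have the following estimate.

\begin{lemma}\label{near}
If $r:X\to J$ is an $L$-Lipschitzian retraction, then $\|x-r(x)\|\le(L+1)d(x)$ for every $x\in X$.
\end{lemma}

\begin{proof}
For each $y\in J$,
\begin{equation*}
\|x-r(x)\|\le\|x-y\|+\|r(y)-r(x)\|\le(L+1)\|x-y\|.\qedhere
\end{equation*}
\end{proof}

\section{Lipschitzian selections}

We first check that the classical selection for $K(H)$ is not Lipschitzian.

\begin{example}\label{kato}
If $T=U|T|$ is the polar decomposition of $T\in L(H)$, then $U(|T|-d(T))_+$ is a nearest compact operator to $T$. Let $A$ be a Hermitian matrix with $\|A\|\le1$ and put $T=(I+A)\oplus I$, where the second summand acts on an infinite-dimensional space. Then $d(T)=1$ and the formula gives $A_+\oplus0$. By a theorem of T. Kato \cite{Kat}, the Lipschitz constants of $A\mapsto A_+=(A+|A|)/2$ on Hermitian $n\times n$ matrices tend to infinity with $n$.
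\end{example}

We shall work with the following structure instead of the functional calculus.

\begin{definition}
A sequence $(R_n)_{n\ge0}$ of linear operators on $X$, with $R_0=I$ and $\|R_n\|\le1$, is called a tail system for $J$ if for all $x,y\in X$:
\begin{enumerate}
\item[(T1)] $x-R_nx\in J$ for every $n$;
\item[(T2)] for all $0\le m<N$ and all real numbers $b_{m+1},\dots,b_N$,
\begin{equation*}
\Big\|\sum_{n=m+1}^{N}b_n(R_{n-1}-R_n)x\Big\|\le\max_n|b_n|\,\|R_mx\|;
\end{equation*}
\item[(T3)] $\limsup_{n\to\infty}\|y+R_nx\|\le\max\{\|y\|,\,d(y)+d(x)\}$.
\end{enumerate}
\end{definition}

Condition (T3) is a form of the basic inequality of \cite{ABJS}. We need to measure the error in it at finite stages. For $n\ge-1$ and $m\ge0$ let
\begin{equation}\label{error}
e_{n,m}(x)=\sup\Big(\|y+wR_lx\|-\max\Big\{\|y\|,\Big(w+\sum_{i=0}^n\lambda_i\Big)d(x)\Big\}\Big),
\end{equation}
where $y=\sum_{i=0}^n\lambda_iR_ix$ and the supremum is taken over all $l\ge m$ and all $w,\lambda_0,\dots,\lambda_n\ge0$ with $w+\sum_i\lambda_i\le1$. For $n=-1$ the sums are empty, so that
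\begin{equation}\label{first}
\|R_mx\|\le d(x)+e_{-1,m}(x).
\end{equation}

\begin{lemma}\label{errors}
Let $(R_n)$ be a tail system for $J$.
\begin{enumerate}
\item Each $e_{n,m}$ is nonnegative and $2$-Lipschitzian, and $e_{n,m}(tx)=|t|e_{n,m}(x)$ for every scalar $t$.
\item For fixed $n$ and $x$, the sequence $(e_{n,m}(x))_m$ is nonincreasing and tends to $0$.
\item If $\|x\|=d(x)$, then $e_{n,m}(x)=0$ for all $n,m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expression in \eqref{error} vanishes when all the coefficients do. For fixed coefficients and fixed $l$ it is the difference of two $1$-Lipschitzian seminorms of $x$. This gives (1).

The monotonicity in (2) is clear. By (T1) we have $d(y)=\sum_i\lambda_id(x)$. Hence (T3), applied to $y$ and $wx$, shows that for fixed coefficients the expression in \eqref{error} has a nonpositive upper limit as $l\to\infty$. It is a Lipschitzian function of the coefficients, uniformly in $l$, and the coefficients range over a compact set. Thus $e_{n,m}(x)\to0$.

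Finally, (3) follows from $\|y+wR_lx\|\le(w+\sum_i\lambda_i)\|x\|$.
\end{proof}

For $x\notin J$ we now define numbers $a_n=a_n(x)$ by $a_{-1}=2$, $a_0=1$ and
\begin{equation}\label{rec}
a_{m+1}=\max_{-1\le n\le m}\min\Big\{\frac{a_n}{2},\frac{4e_{n,m}(x)}{d(x)}\Big\},\quad m\ge0.
\end{equation}

\begin{lemma}\label{weights}
The sequence $(a_n(x))$ is nonincreasing and tends to $0$. Moreover, for all $x,x'\notin J$ and all $n$,
\begin{equation*}
|a_n(x)-a_n(x')|\le\frac{9\|x-x'\|}{d(x)}.
\end{equation*}
\end{lemma}

\begin{proof}
All the $a_n$ are nonnegative and $a_1\le1$. Let $m\ge1$. By Lemma \ref{errors}(2), each term of \eqref{rec} with $n<m$ is at most the corresponding term in the formula for $a_m$. The term with $n=m$ is at most $a_m/2$. Hence $a_{m+1}\le a_m$.

Suppose that $\alpha=\lim a_n>0$ and choose $N$ such that $a_n<2\alpha$ for $n>N$. The terms of \eqref{rec} with $n>N$ are smaller than $\alpha$, and those with $n\le N$ tend to $0$ as $m\to\infty$. Then $a_{m+1}<\alpha$ for large $m$, a contradiction.

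Since $a_n/2\le1$, we can replace the second entry of the minimum in \eqref{rec} by $u(x)/d(x)$, where $u=\min\{4e_{n,m},d\}$. The function $u$ is $8$-Lipschitzian and $0\le u\le d$. Therefore
\begin{equation*}
\Big|\frac{u(x)}{d(x)}-\frac{u(x')}{d(x')}\Big|\le\frac{|u(x)-u(x')|}{d(x)}+\frac{u(x')}{d(x')}\,\frac{|d(x')-d(x)|}{d(x)}\le\frac{9\|x-x'\|}{d(x)}.
\end{equation*}
If all the entries of a maximum or a minimum change by at most $\delta$, then so does its value. The required estimate follows by induction.
\end{proof}

\begin{theorem}\label{main}
If there is a tail system for $J$, then $P_J$ has a $13$-Lipschitzian selection $s$. Moreover, $s(tx)=ts(x)$ for every scalar $t$, and $s(x)=0$ whenever $\|x\|=d(x)$.
\end{theorem}

\begin{proof}
Put $s(x)=x$ for $x\in J$ and
\begin{equation*}
s(x)=\sum_{n=1}^{\infty}a_n(x)(R_{n-1}-R_n)x,\quad x\notin J.
\end{equation*}
The series converges by (T2), since $a_n(x)\to0$, and its sum belongs to $J$ by (T1). By Lemma \ref{errors}, $a_n(tx)=a_n(x)$ for $t\ne0$, and $a_n(x)=0$ for $n\ge1$ if $\|x\|=d(x)$. This proves the last two assertions.

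We show that $s$ is a selection. Fix $x\notin J$ and write $d=d(x)$. For $0<t<1$ let
\begin{equation*}
\nu(t)=\max\{n\ge0:a_n>t\},
\end{equation*}
so that $\nu(t)=n$ exactly when $a_{n+1}\le t<a_n$. Summing by parts and then splitting $(0,1)$ into dyadic intervals, we obtain
\begin{equation}\label{average}
\begin{split}
x-s(x)&=\sum_{n=0}^{\infty}(a_n-a_{n+1})R_nx=\int_0^1R_{\nu(t)}x\,dt\\
&=2\int_{1/2}^{1}\sum_{k=0}^{\infty}2^{-k-1}R_{\nu(2^{-k}t)}x\,dt.
\end{split}
\end{equation}
Fix $t\in(1/2,1)$ and put $m_{-1}=-1$ and $m_k=\nu(2^{-k}t)$ for $k\ge0$. For every $k\ge0$ we have $m_{k-1}\le m_k$ and $a_{m_{k-1}}/2>2^{-k}t$. On the other hand, \eqref{rec} gives
\begin{equation*}
2^{-k}t\ge a_{m_k+1}\ge\min\Big\{\frac{a_{m_{k-1}}}{2},\frac{4e_{m_{k-1},m_k}(x)}{d}\Big\}.
\end{equation*}
Hence the minimum equals its second entry and
\begin{equation*}
e_{m_{k-1},m_k}(x)\le2^{-k-2}d.
\end{equation*}
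Let $y_{-1}=0$ and $y_k=y_{k-1}+2^{-k-1}R_{m_k}x$. By \eqref{error},
\begin{equation*}
\|y_k\|\le\max\{\|y_{k-1}\|,(1-2^{-k-1})d\}+2^{-k-2}d,
\end{equation*}
and it follows by induction that $\|y_k\|\le(1-2^{-k-2})d$. Thus the last integrand in \eqref{average} has norm at most $d$, and $\|x-s(x)\|=d$.

It remains to estimate $\|s(x)-s(x')\|$. If $x'\in J$, then
\begin{equation*}
\|s(x)-s(x')\|\le d(x)+\|x-x'\|\le2\|x-x'\|,
\end{equation*}
and similarly if $x\in J$. Let $x,x'\notin J$ and write $a_n=a_n(x)$, $a_n'=a_n(x')$. Take the least $m\ge0$ such that $\min\{a_{m+1},a'_{m+1}\}<1$. By symmetry we may suppose that $a_{m+1}<1$. The term of \eqref{rec} with $n=-1$ then shows that $e_{-1,m}(x)<d(x)/4$, and \eqref{first} yields $\|R_mx\|\le5d(x)/4$. Since $a_n=a'_n=1$ for $0\le n\le m$,
\begin{equation*}
s(x)-s(x')=\sum_{n>m}(a_n-a'_n)(R_{n-1}-R_n)x+\sum_{n\ge1}a'_n(R_{n-1}-R_n)(x-x').
\end{equation*}
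By (T2) and Lemma \ref{weights},
\begin{equation*}
\|s(x)-s(x')\|\le\frac{9\|x-x'\|}{d(x)}\cdot\frac{5d(x)}{4}+\|x-x'\|\le13\|x-x'\|.\qedhere
\end{equation*}
\end{proof}

We turn to the applications. In the first one the algebra itself need not be separable.

\begin{corollary}\label{cstar}
Let $J$ be a closed two-sided ideal in a $C^*$-algebra $X$. If $J$ has a countable approximate unit, then $P_J$ has a $13$-Lipschitzian selection. In particular, for a separable Hilbert space $H$ there is a mapping $s:L(H)\to K(H)$ such that
\begin{equation*}
\|T-s(T)\|=\dist(T,K(H)),\qquad\|s(S)-s(T)\|\le13\|S-T\|
\end{equation*}
for all $S,T\in L(H)$.
\end{corollary}

\begin{proof}
We compute in the unitization of $X$. The ideal $J$ contains a strictly positive element $h$, and the elements $h_n=\min\{1,nh\}$, $n\ge0$, form an increasing approximate unit of $J$ with $h_0=0$. Put
\begin{equation*}
R_nx=x(1-h_n).
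\end{equation*}
Then (T1) holds. If $b_{m+1},\dots,b_N\in[-1,1]$ and $c=\sum_{n=m+1}^Nb_n(h_n-h_{n-1})$, then $c$ is self-adjoint and $c^2\le(1-h_m)^2$, as both sides are functions of $h$. Hence
\begin{equation*}
\|xc\|^2=\|xc^2x^*\|\le\|x(1-h_m)^2x^*\|=\|R_mx\|^2,
\end{equation*}
which is (T2).

To prove (T3), note first that $R_nz\to0$ for $z\in J$, so $\limsup\|R_nx\|\le d(x)$. Fix $\varepsilon>0$ and $j\in J$ with $\|y-j\|<d(y)+\varepsilon$. The ideal $J$ has an approximate unit $(u_\alpha)$, $0\le u_\alpha\le1$, such that $\|u_\alpha y-yu_\alpha\|\to0$, see \cite[Theorem 1]{Ar}. By polynomial approximation, $p=u_\alpha^{1/2}$ and $q=(1-u_\alpha)^{1/2}$ also commute with $y$ asymptotically. Thus we can fix $\alpha$ for which
\begin{equation*}
\|y-pyp-qyq\|<\varepsilon,\qquad\|qjq\|<\varepsilon.
\end{equation*}
For $z\in J$ both $z(R_nx)=R_n(zx)$ and $(R_nx)z=x(z-h_nz)$ tend to $0$. Taking $z=1-q$, we see that $\|R_nx-q(R_nx)q\|\to0$. Since $p^2+q^2=1$, we have $\|pap+qbq\|\le\max\{\|a\|,\|b\|\}$ for all $a,b\in X$. Consequently,
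\begin{align*}
\limsup_n\|y+R_nx\|&\le\limsup_n\|pyp+q(y-j+R_nx)q\|+2\varepsilon\\
&\le\max\{\|y\|,d(y)+d(x)\}+3\varepsilon.
\end{align*}
So $(R_n)$ is a tail system and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}\label{lp}
If $1<p\le q<\infty$, then the metric projection of $L(\ell_p,\ell_q)$ onto $K(\ell_p,\ell_q)$ has a $13$-Lipschitzian selection.
\end{corollary}

\begin{proof}
Let $\pi_n$ be the projection of $\ell_p$ onto the first $n$ coordinates, $\pi_0=0$, and put $R_nT=T(I-\pi_n)$. Then (T1) is clear. The sum in (T2) is the composition of $R_mT$ with a diagonal operator of norm $\max|b_n|$, so (T2) holds as well.

Condition (T3) is essentially contained in \cite{ABJS}, and we include the short argument. We have $R_nK\to0$ for compact $K$, and so $\limsup\|R_nT\|\le d(T)$. Fix $S,T$ and let $c=\max\{\|S\|,d(S)+d(T)\}$. Passing to a subsequence, choose unit vectors $u+v_n\in\ell_p$ such that $\|(S+R_nT)(u+v_n)\|$ tends to $\limsup\|S+R_nT\|$, the sequence $(v_n)$ is weakly null and $\|v_n\|\to\beta$. Then $\|u\|^p+\beta^p=1$ and $(R_nT)u\to0$. The vectors $w_n=Sv_n+T(I-\pi_n)v_n$ are weakly null in $\ell_q$, and $\limsup\|w_n\|\le(d(S)+d(T))\beta$. Hence
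\begin{equation*}
\limsup_n\|S+R_nT\|=\lim_n\|Su+w_n\|\le c(\|u\|^q+\beta^q)^{1/q}\le c.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
No Lipschitzian selection for $K(\ell_2)$ satisfies $s(T+K)=s(T)+K$ for all $T$ and all compact $K$. Otherwise the diagonal of $T-s(T)$, for diagonal $T$, would define a Lipschitzian right inverse of the quotient mapping $\ell_\infty\to\ell_\infty/c_0$, contrary to \cite{Ka}. We do not know whether Corollary \ref{cstar} holds for $K(H)$ when $H$ is not separable.
\end{remark}

\section{Retractions onto $M$-ideals}

Suppose that $J$ is an $M$-ideal and $X/J$ is separable. By the lifting theorem of Ando and Choi--Effros (see \cite[Section II.2]{HWW}), $J$ is complemented if $X/J$ has the bounded approximation property. Thus a separable counterexample must involve a space without this property. W. Lusky \cite{Lu} used the $c_0$-sum of an increasing sequence of finite-dimensional subspaces of such a space to obtain an uncomplemented $M$-ideal. This is not enough for us, since radial truncation of the coordinates is a Lipschitzian retraction onto a $c_0$-sum. We shall tie the summands together, using the method of traces of P. Enflo \cite{En} in the probabilistic form given by A. M. Davie \cite{Da}.

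We need three lemmas. The first one reduces the problem to linear operators by an averaging argument of G. Godefroy and N. Kalton \cite{GoKa}.

\begin{lemma}\label{linear}
Let $X$ be separable and infinite-dimensional, and let $r:X\to J$ be an $L$-Lipschitzian retraction. For every finite-dimensional subspace $F\subset J$ and every $\eta>0$ there is a linear operator $T:X\to J$ such that $\|T\|\le L$ and $\|Tx-x\|\le\eta\|x\|$ for $x\in F$.
\end{lemma}

\begin{proof}
Extend a basis $u_1,\dots,u_N$ of $F$ to a linearly independent sequence $(u_i)$ whose span is dense in $X$. Let $c>0$, put $c_i=c$ for $i\le N$ and choose $c_i>0$ for $i>N$ so that $\sum_{i>N}c_i\|u_i\|\le1$. Let $t_i$ be independent random variables, with $t_i$ uniformly distributed on $[0,c_i]$, and put $\xi=\sum_it_iu_i$, $\xi_i=\xi-t_iu_i$. The Bochner integral
\begin{equation*}
\bar r(x)=\mathbb{E}\,r(x+\xi)
\end{equation*}
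defines an $L$-Lipschitzian mapping of $X$ into $J$. Its derivative in the direction $u_i$ exists and equals
\begin{equation*}
\partial_i\bar r(x)=c_i^{-1}\,\mathbb{E}\big(r(x+\xi_i+c_iu_i)-r(x+\xi_i)\big),
\end{equation*}
which is continuous in $x$. So $\bar r$ is continuously differentiable on the span of $u_1,\dots,u_n$ for every $n$. It follows that $Tu_i=\partial_i\bar r(0)$ defines a linear operator $T:X\to J$ with $\|T\|\le L$.

For $i\le N$ the points $\xi_i$ and $\xi_i+cu_i$ lie within distance $1$ of $J$, and Lemma \ref{near} gives $\|Tu_i-u_i\|\le2(L+1)/c$. It suffices to take $c$ large.
\end{proof}

Put $N_k=16^k$ and let $G_k$ be the group $\{-1,1\}^{10k}$. We write $\mathbb{E}_g$ for the average over $g\in G_k$ and $\langle\cdot,\cdot\rangle$ for the standard inner product in $\mathbb{R}^{N_k}$.

\begin{lemma}\label{signs}
There exist $k_0\ge1$ and vectors
\begin{equation*}
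p(k,i,g)\in\{-1,1\}^{N_k},\qquad q(k,i,g)\in\{-1,1\}^{N_{k+1}},
\end{equation*}
indexed by $k\ge k_0$, $i\in\{1,2\}$ and $g\in G_k$, with the following properties.
\begin{enumerate}
\item For fixed $k$ and $i$, the $N_k+N_{k+1}$ coordinates of $p(k,i,\cdot)$ and $q(k,i,\cdot)$ are orthonormal functions on $G_k$ with respect to $\mathbb{E}_g$.
\item Let $S_k$ be the indexed family of all the vectors $p(k,i,g)$ and, if $k>k_0$, all the vectors $q(k-1,i,g)$. Any two members $\sigma,\sigma'$ of $S_k$ with different indices satisfy $|\langle\sigma,\sigma'\rangle|\le2^{-k}N_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $k\ge1$ and $i\in\{1,2\}$, let each coordinate of $p(k,i,\cdot)$ and $q(k,i,\cdot)$ be of the form $\theta\chi$, where $\theta$ is a sign and $\chi$ is a character of $G_k$. Choose all these signs and characters independently and uniformly at random.

Property (1) can fail at stage $k$ only if two of the characters chosen for the same pair $(k,i)$ coincide. The probability of this is at most
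\begin{equation*}
(N_k+N_{k+1})^2\,2^{-10k}=289\cdot4^{-k}.
\end{equation*}
For $\sigma,\sigma'$ as in (2), the products $\sigma_j\sigma'_j$, $1\le j\le N_k$, are independent uniform signs. Indeed, either each of them has the form $\chi(gh)$ with $g\ne h$, or each of them contains two independent signs $\theta$. By Hoeffding's inequality, (2) fails at stage $k$ with probability at most
\begin{equation*}
(4\cdot2^{10k})^2\cdot2\exp(-4^k/2).
\end{equation*}
Both bounds are summable in $k$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

We can now define the spaces. Consider the graph whose vertices are the pairs $(m,k)$ of integers with $k_0\le k\le m$. We call $k$ the level of $(m,k)$. The edges are as follows:
\begin{enumerate}
\item for each $m>k$, an edge of type $(k,1)$ joins $(m,k)$ to $(m,k+1)$;
\item a single edge of type $(k,2)$ joins $(k,k)$ to $(k+1,k+1)$.
\end{enumerate}
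An edge $e$ of type $(k,i)$ has a lower end $e^-$ of level $k$ and an upper end $e^+$ of level $k+1$. For such an edge and $g\in G_k$ we write $p(e,g)=p(k,i,g)$ and $q(e,g)=q(k,i,g)$. Let $\Gamma$ be the countable set of all these pairs $(e,g)$.

Let $u=(u_v)$ be a family indexed by the vertices, where $u_v\in\mathbb{R}^{N_k}$ if $v$ has level $k$. Define a function $\Phi u$ on $\Gamma$ by
\begin{equation*}
\Phi u(e,g)=\langle u_{e^-},p(e,g)\rangle+\langle u_{e^+},q(e,g)\rangle.
\end{equation*}
By Lemma \ref{signs}(1), the function $x=\Phi u$ determines $u$. More precisely, writing $C_vx=u_v$, we have for every edge $e$
\begin{equation}\label{coeff}
C_{e^-}x=\mathbb{E}_g\,x(e,g)p(e,g),\qquad C_{e^+}x=\mathbb{E}_g\,x(e,g)q(e,g).
\end{equation}
In particular, the bounded functions of the form $\Phi u$ constitute a closed subspace $Y$ of $\ell_\infty(\Gamma)$.

For $a\in\mathbb{R}^{N_k}$ let $z_ka=\Phi u$, where $u$ equals $a$ at the vertex $(k,k)$ and vanishes elsewhere. Let $Z_ka=\Phi u$, where $u$ equals $a$ at all vertices of level $k$ and vanishes elsewhere. This defines linear operators $z_k,Z_k:\mathbb{R}^{N_k}\to Y$. Put
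\begin{equation}\label{spaces}
\begin{split}
J&=\overline{\{\Phi u:u\text{ is finitely supported}\}},\\
X&=\overline{\operatorname{span}}\Big(J\cup\bigcup_{k\ge k_0}Z_k(\mathbb{R}^{N_k})\Big),
\end{split}
\end{equation}
with closures taken in the norm of $Y$. Then $X$ is separable and, as the graph is locally finite, $J\subset c_0(\Gamma)$.

Since $C_{(k,k)}z_k$ is the identity of $\mathbb{R}^{N_k}$, the next lemma shows that an operator from $X$ to $J$ which is close to the identity on the range of $z_k$ must have a large norm.

\begin{lemma}\label{trace}
For every bounded linear operator $T:X\to J$ and every $k\ge k_0$,
\begin{equation*}
N_k^{-1}\big|\tr(C_{(k,k)}Tz_k)\big|\le2^{3-k}\|T\|.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\|T\|\le1$. Put
\begin{equation*}
\beta_k=N_k^{-1}\tr(C_{(k,k)}Tz_k),\qquad\gamma_{m,k}=N_k^{-1}\tr(C_{(m,k)}TZ_k).
\end{equation*}
We claim that
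\begin{equation}\label{steps}
\begin{aligned}
|\beta_k-\beta_{k+1}|&\le2^{1-k},\\
|\gamma_{k,k}-\beta_{k+1}|&\le2^{1-k},\\
|\gamma_{m,k}-\gamma_{m,k+1}|&\le2^{1-k}\quad(m>k).
\end{aligned}
\end{equation}
Each of these differences has the form
\begin{equation*}
\Delta=N_k^{-1}\tr(C_{e^-}TA)-N_{k+1}^{-1}\tr(C_{e^+}TB),
\end{equation*}
where $e$ is an edge of type $(k,i)$ and, respectively,
\begin{equation*}
(i,A,B)=(2,z_k,z_{k+1}),\quad(2,Z_k,z_{k+1}),\quad(1,Z_k,Z_{k+1}).
\end{equation*}
Computing the traces in the standard bases by means of \eqref{coeff}, we get
\begin{equation*}
\Delta=\mathbb{E}_g\,(Ty_g)(e,g),\quad\text{where}\quad y_g=\frac{Ap(e,g)}{N_k}-\frac{Bq(e,g)}{N_{k+1}}\in X.
\end{equation*}
So it is enough to show that $\|y_g\|\le2^{1-k}$.

We have $y_g=\Phi u$, where $u$ equals $p(e,g)/N_k$ on a set $V$ of vertices of level $k$, equals $-q(e,g)/N_{k+1}$ on a set $W$ of vertices of level $k+1$, and vanishes elsewhere. In each of the three cases, every edge of type $(k,i)$ has its lower end in $V$ and its upper end in $W$.

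Let $(f,h)\in\Gamma$. If $f$ has type $(k,i)$ and $h=g$, then $y_g(f,h)=1-1=0$. Otherwise $y_g(f,h)$ is a sum of at most two nonzero terms. Each of them has the form $\pm\langle\sigma,\sigma'\rangle/N_l$, where $l\in\{k,k+1\}$ and $\sigma,\sigma'$ are members of $S_l$ with different indices. By Lemma \ref{signs}(2), $|y_g(f,h)|\le2^{1-k}$. This proves \eqref{steps}.

For $m\ge k$ it follows that
\begin{align*}
|\beta_k-\gamma_{m,k}|&\le|\beta_k-\beta_{m+1}|+|\beta_{m+1}-\gamma_{m,m}|+|\gamma_{m,m}-\gamma_{m,k}|\\
&\le2\sum_{l=k}^{m}2^{1-l}\le2^{3-k}.
\end{align*}
Finally, $TZ_ka\in J\subset c_0(\Gamma)$ for every $a\in\mathbb{R}^{N_k}$. Hence \eqref{coeff} shows that $C_{(m,k)}TZ_ka\to0$ as $m\to\infty$. Thus $\gamma_{m,k}\to0$ and $|\beta_k|\le2^{3-k}$.
\end{proof}

\begin{theorem}\label{counter}
There exist a separable Banach space $X$ and an $M$-ideal $J$ in $X$ which is not a Lipschitz retract of $X$. In particular, $P_J$ has no Lipschitzian selection.
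\end{theorem}

\begin{proof}
Let $J$ and $X$ be given by \eqref{spaces}. Since $J\subset c_0(\Gamma)$, the bidual $J^{**}$ is canonically the weak$^*$ closure of $J$ in $\ell_\infty(\Gamma)$. Fix $a\in\mathbb{R}^{N_k}$, and let $u^n$ equal $a$ at the vertices $(m,k)$ with $k\le m\le n$ and vanish elsewhere. The functions $\Phi u^n\in J$ are bounded by $\sum_j|a_j|$ and converge pointwise to $Z_ka$. Hence $J\subset X\subset J^{**}$. Every closed subspace of $c_0$ is an $M$-ideal in its bidual (see \cite[Section III.1]{HWW}), and the intersection property which defines $M$-ideals passes to intermediate subspaces. Therefore $J$ is an $M$-ideal in $X$.

Suppose that there is an $L$-Lipschitzian retraction of $X$ onto $J$. Choose $k\ge k_0$ with $2^{3-k}L<1/2$ and apply Lemma \ref{linear} to $F=z_k(\mathbb{R}^{N_k})$. For sufficiently small $\eta$ we obtain a linear operator $T:X\to J$ such that
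\begin{equation*}
\|T\|\le L,\qquad N_k^{-1}\tr(C_{(k,k)}Tz_k)>\frac12.
\end{equation*}
This contradicts Lemma \ref{trace}.
\end{proof}

\end{document}
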